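# Non-adaptive group testing with the optimal number of tests and sublinear decoding time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-adaptive identification of k defectives among n items has a sharp threshold m\* on the number of tests. Known decoders at this threshold take time at least linear in n. We give a scheme with (1+ε)m\* tests and decoding time O(k^{1.553} log n). The time is sublinear in n for every k = n^θ with θ < 1, and it is O(k log n) when k = n^{o(1)} or k ≥ n^{0.53}. With a lookup table precomputed in poly(k) time, it is O(k log n) at every sparsity. Without a table, we also improve the best known number of tests for O(k log n)-time decoding at every θ < 1.

## 1. Introduction

An unknown set K ⊆ [n] of at most k items is defective. A test is a subset of [n], and it is positive if it meets K. A *scheme* is a random non-adaptive choice of tests together with a decoder. It *succeeds* if, for every fixed K, the decoder outputs K with probability 1−o(1).

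Throughout, k = k(n) → ∞, log has base 2, and H is the binary entropy function. Put

$$m^*=\max\Big\{k\log\frac nk,\ \frac{k\log k}{\ln 2}\Big\}.$$

### Previous results

Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [5] proved that m\* is the sharp threshold for k = n^θ. Bay, Price and Scarlett [6] showed that (1−ε) min{m\*, n} tests are necessary for all k ≤ n/2. The best upper bounds known to us are below, with θ = log k / log n.

| Source | Tests | Decoding time |
|---|---|---|
| Bondorf–Chen–Scarlett–Yu–Zhao [1] | O(k log n) | O(k² log k log n) |
| Price–Scarlett [2], Cheraghchi–Nakos [3] | O(k log n) | O(k log n) |
| Wang–Gabrys–Guruswami [4] | (1+ε) k log n / ln 2 | O(k log n) |
| [4], for θ < 1/2 | (1+ε) k log(n/k) / ln 2 | O(k² log n) |
| Johnson–Aldridge–Scarlett [7], for θ ≥ 1/2 | (1+ε)m\* | at least linear in n |
| [5] | (1+ε)m\* | polynomial in n |

Wang, Gabrys and Guruswami ask how much further their constant can be reduced with a sublinear-time decoder. We show that it can be reduced to the threshold.

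### New results

We use the word RAM with O(log n)-bit words. As in [4] and the basic scheme of [2], the design is specified by fully random hash functions, evaluated at unit cost. One of ours is a random relabelling of the items, which can also be inverted at unit cost. Implied constants may depend on ε. Define

$$\gamma_*=\frac{1-2^{-1/2}H(2^{-1/2})}{\ln2}=0.5526\ldots,\qquad 
m_\gamma=\max\Big\{k\log\frac nk+(\gamma_*-\gamma)k\log k,\ \frac{k\log k}{\ln2}\Big\}.$$

**Theorem 1.** Fix ε > 0. For any γ = γ(n) ∈ [0, γ\*], there is a successful scheme with at most (1+ε)m_γ tests and decoding time O(k^{1+γ} log n).

**Corollary 2.** Fix ε > 0.

1. There is a successful scheme with (1+ε)m\* tests and decoding time O(min{k^{1.553}, k + n^{0.636}} · log n).
2. If k = n^{o(1)} or k ≥ n^{0.53}, then (1+ε)m\* tests and time O(k log n) suffice.
3. For k = n^θ, time O(k log n) is attained with (1+ε) max{1−0.447θ, θ/ln 2} · k log n tests.

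Part 1 improves both the test count and the time of the second scheme of [4]. Part 3 improves the constant 1/ln 2 of the first scheme of [4] for every θ < 1.

**Theorem 3.** Fix ε > 0. There is a successful scheme with (1+ε)m\* tests and decoding time O(k log n) whose decoder uses a lookup table. The table depends only on the design and is computed beforehand in time k^{O_ε(1)}.

For k ≤ n^{1−Ω(1)}, Theorem 3 has the optimal number of tests and decodes in time proportional to the number of outcomes. The exponent of its table size is large. We do not know whether the table can be removed for 0 < θ < 0.529.

### Method

As in bit-mixing coding [1], an item has a *mask*, which selects tests, and a *codeword*, which is written into them. Binary splitting [2,3] shortlists the masks. Spatial coupling, brought to group testing in [5], lets us decode one class of items at a time. Each mask then sees a nearly memoryless channel, on which a concatenated code [9] reaches capacity in linear time. As in [5], a second pass corrects the first.

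The new difficulty is exact recovery. A high-rate code has close pairs of codewords, and among k defectives some would be confused with a neighbour. We therefore give each item a *tail* of about (log k)/2 tests determined by a hash of its whole identity. Two neighbours are then confused with probability o(1/k).

The tail would waste up to γ\* log k bits per defective. We recover γ log k of them through a *key* in the mask, which the decoder enumerates and the tail verifies. This gives the trade-off in Theorem 1. The rare first-pass errors are repaired by a search whose total cost is o(k).

## 2. The design

Write L = log n and κ = log k. Note that m_γ ≥ m\* ≥ kL/(1+ln 2). All estimates are for sufficiently large n.

Besides standard concentration inequalities, we use one published result.

**Expander codes [8].** For every η′ > 0 there is ρ > 0 with the following property. For all large R, there is a binary linear code of length R and rate at least 1−η′ for which membership can be tested, and ρR errors corrected, in time O(R).

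### 2.1 Parameters

For x ∈ (0,1], let d(x) = −log(1−2^{−x}) and I(x) = 2^{x−1}d(x). With p = 2^{−x} we have 2I = −log(1−p)/p. So I is decreasing in x, and I(1) = 1. Differentiation verifies that

$$\int_0^x I=\frac{2^{x-1}H(2^{-x})}{\ln 2}.$$

Hence

$$\int_0^1 I=\frac1{\ln2},\qquad \int_{1/2}^1I=\gamma_*,\qquad \int_0^{1/2}I<0.9 .$$

Choose constants in the following order.

1. Take η ≤ 1/100, small in terms of ε.
2. Take an even w ≥ 2/η such that the numbers I_i = I(i/w), i ∈ [w], have average at least 1/ln 2 − η. Put d_i = d(i/w) and G = ⌈w/η⌉.
3. Put ℓ₀ = 2⌈3/η⌉, C₀ = (2ℓ₀)^{2ℓ₀} and η′ = η/(16ℓ₀). Take ρ from the expander code statement.
4. Take an integer B ≥ 5/η, large in terms of the preceding constants.
5. Take 0 < δ < 1/4 such that
$$\delta\le\rho/2,\qquad \delta wBd_1\le1,\qquad H(2\delta)+4\ell_0wB\delta\le 1/200.\tag{1}$$
6. Put s = 12wB and δ′ = δ/(4s(s+ℓ₀)). Take an integer q, large in terms of everything above.

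Set

$$R=\Big\lceil\frac{(m_\gamma/k)\ln2+12\eta L}{wB}\Big\rceil,\quad N=wBR,\quad w_2=\Big\lceil\frac{w(\kappa+\eta L)}{2N}\Big\rceil,\quad w_1=w-w_2 .$$

Then 0.4L ≤ N ≤ 2L and N ≥ κ+ηL. So 1 ≤ w₂ ≤ w/2 and 4L/s ≤ R ≤ L/B. Put

$$b_1=w_1B,\quad b_2=w_2B,\quad N_2=b_2R,\quad J_1=BR\sum_{i\le w_1}I_i,\quad J_2=BR\sum_{i>w_1}I_i .$$

We have b₁ ≥ b₂, J₁ ≥ b₁R, J₂ ≥ N₂, and

$$\kappa+\eta L\le 2N_2\le\kappa+3\eta L.\tag{2}$$

Choose alphabets Σ₁ and Σ₂, and a number V of keys, with

$$|\Sigma_1|=2^{\lfloor(1-2\eta)J_1/R\rfloor},\qquad |\Sigma_2|=4\ell_0^2\,4^{b_2},\qquad V=2^{\lfloor\min\{\gamma\kappa,\ (1-2\eta)J_2\}\rfloor}.$$

Both alphabets have bounded size, and V ≤ k^γ. Interleave log|Σ₁| copies of the expander code. This gives a code 𝒞 ⊆ Σ₁^R of rate at least 1−η′ that corrects ρR symbol errors in time O(R).

**Lemma 4.** We have 2^{b₁} ≤ |Σ₁| ≤ 2^{1.8b₁} and V|𝒞| ≥ n/k.

*Proof.* Since I decreases, the average of I₁, …, I_{w₁} lies between 1/ln 2 − η and 2∫₀^{1/2} I < 1.8. This gives the first claim.

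The remaining I_i have average at most 2γ\*. By (2), J₂ ≤ γ\*κ + 2ηL ≤ L. Therefore

$$\log V\ge J_2-(\gamma_*-\gamma)\kappa-2\eta L-1 .$$

Also J₁ ≤ N/ln 2 ≤ 3L, so log|𝒞| ≥ (1−4η)J₁ ≥ J₁ − 12ηL. Finally,

$$J_1+J_2\ge N/\ln2-\eta N\ge m_\gamma/k+15\eta L .$$

Together these give log(V|𝒞|) ≥ log(n/k) + ηL − 1. ∎

### 2.2 Labels

Put h = ⌈κ²⌉, P = ⌈(1+η)k/(Gh)⌉ and λ = ⌈ηL⌉. A *label* is a tuple

$$(\text{bin},\ \text{class},\ \text{address},\ \text{key},\ \text{codeword})\in[P]\times[G]\times\{0,1\}^\lambda\times[V]\times\mathcal C .$$

Its first two coordinates form its *cell*, its first three its *bucket*, and its first four its *mask*. There are at least k buckets, so there are at least n labels by Lemma 4.

Assign labels to items by a uniformly random injection. Let A_μ ⊆ 𝒞 be the set of codewords of the defectives with mask μ. We define tests on all labels and treat unassigned labels as non-defective. All random choices below are uniform and independent.

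### 2.3 Tests

**Directory tests.** For each cell and each t ∈ [λ], create 8h tests and hash the t-bit strings to them. A label in that cell joins the test of the t-bit prefix of its address.

**Main tests.** For each bin, *round* r ∈ [R], *block* t ∈ [G+w−1] and j ∈ [B], create a *layer* of T = ⌈wh/ln 2⌉ tests. Note that T → ∞.

A *slot* is a tuple e = (r,i,j,σ) with r ∈ [R], i ∈ [w] and j ∈ [B]. We call i its *type*. For i ≤ w₁ we require σ ∈ Σ₁ and call e a *body slot*. For i > w₁ we require σ ∈ Σ₂ and call e a *tail slot*.

Choose three random functions.

- For each key v and round r, choose f_r(v) ∈ [q].
- For each label (μ,u) and round r, choose a *tail symbol* τ_r(μ,u) ∈ Σ₂.
- For each bucket, each x ∈ [q] and each slot (r,i,j,σ), choose a test from layer (r, g+i−1, j) of the bucket's bin, where g is the bucket's class. Call each such choice an *entry*.

The *test of slot e for mask μ* is the entry indexed by μ's bucket, x = f_r(v) and e. Here v is μ's key and r is the round of e.

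The label (μ,u) *uses* all body slots (r,i,j,u_r) and all tail slots (r,i,j,τ_r(μ,u)). It joins the tests of these N slots.

**Number of tests.** There are 8hλPG ≤ 9ηkL directory tests. The number of main tests is

$$PR(G+w-1)BT\le(1+o(1))(1+\eta)^2\,\frac{kN}{\ln 2}.$$

Since kN/ln 2 ≤ m_γ + 18ηkL and kL ≤ 2m_γ, the total is (1+O(η))m_γ with an absolute implied constant. This is at most (1+ε)m_γ for small η.

## 3. The decoder

A *view* is an array of bit pairs (y_e, z_e) indexed by slots. The bit y_e is a test outcome. The bit z_e says whether that test is already accounted for by other items. The *distance* between two views is the number of rounds in which they differ.

We describe two routines for a fixed mask μ, writing τ_r(u) for τ_r(μ,u).

### Guess

Give a slot e of type i the score

$$\Lambda_e=\begin{cases}1,&z_e=1,\\ 2^{d_i}y_e,&z_e=0.\end{cases}$$

The score of a body or tail symbol in round r is the product of the scores of its b₁ or b₂ slots in that round.

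In each round, pick the first body symbol of largest score. Decode the resulting word in 𝒞. If this gives a codeword u, compute

$$\Gamma(u)=\sum_r\log\max\{1,\ \text{score of }\tau_r(u)\text{ in round }r\}.$$

Return {u} if Γ(u) ≥ log V + 4R. In all other cases return ∅. This takes time O(R).

### Repair

For a set A of codewords, let X_e(A) indicate that some member of A uses slot e. Say that A *fits* e if y_e = X_e(A) ∨ z_e, and that it fits a round if it fits every slot of that round. For body slots this definition applies to arbitrary words in Σ₁^R. Say that A *explains* the view if it fits all but at most δR rounds.

Repair receives a view and a guess Â with |Â| ≤ 1. It returns ∅ if ∅ explains the view. Otherwise it returns Â if Â explains the view. These checks take time O(R). If both fail, it runs the following search.

> **Search.** For ℓ′ = 1, …, ℓ₀, and for each set D of ⌊δR⌋ rounds, list the ℓ′-tuples of words in Σ₁^R that fit all body slots in the rounds outside D. Return the first tuple, viewed as a set, that consists of codewords and explains the view. If there is none, return ∅.

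For given ℓ′ and D, these tuples form a Cartesian product over the rounds. After O(R) set-up time, each can be generated and checked in time O(R).

### The full algorithm

**Stage 0.** In each cell, start from the empty string. Keep a t-bit string if its parent was kept and its directory test is positive. The buckets kept at level λ, and all their masks, are *listed*. Every bucket containing a defective is listed.

**Stage 1.** For g = 1, …, G, run Guess on each listed mask μ of class g, obtaining Â_μ. Here y_e is the outcome of the test of e, and z_e indicates that this test contains a guessed label of class less than g.

**Stage 2.** Run Repair on each listed mask μ with guess Â_μ. Now z_e indicates that the test of e contains a label guessed in Stage 1 whose mask is not μ. Output the items whose labels are returned.

We keep a count of the guessed labels in each test, so a view is formed in time O(R). The decoder is stopped if it exceeds the claimed time bound.

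## 4. One mask in an ideal channel

Fix A ⊆ 𝒞. An *ideal array* consists of mutually independent bits Z_e and Z′_e, together with Y_e = X_e(A) ∨ Z_e ∨ Z′_e. For each slot e of type i we require

$$\Pr[Z_e=0]\ge2^{-(w-i)/w},\qquad \Pr[Z'_e=0]\ge2^{-i/w}.\tag{3}$$

The probabilities may vary from slot to slot. The *first view* is (Y, Z), and the *second view* is (Y, Z∨Z′). By (3), Pr[Z_e ∨ Z′_e = 1] ≤ 1/2.

**Lemma 5.** Fix A with |A| ≤ 1, and fix the tail symbols. Consider the event that Guess fails to return A on some view within distance δR of the ideal first view. Its probability is at most 2·2^{−R} if |A| = 1, and at most 2^{−R}/V if A = ∅.

*Proof.* The slot scores in the ideal view are independent. By (3):

- an unused slot has E Λ_e ≤ 1;
- a used slot of type i has log Λ_e ∈ [0, d₁] and E log Λ_e ≥ I_i.

Each term of Γ lies in [0, b₂d₁]. By (1), changing δR rounds changes any Γ(u) by at most R.

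Suppose A = {u}. By Hoeffding's inequality, the score of u_r is at least 2^{(1−η)J₁/R}, except with probability exp(−2η²b₁/d₁²). By Markov's inequality, some other body symbol reaches this value with probability at most

$$|\Sigma_1|\,2^{-(1-\eta)J_1/R}\le 2^{-\eta B}.$$

So the rounds are misread independently, each with probability at most some p, where p → 0 as B → ∞. For large B, more than ρR/2 rounds are misread with probability at most 2^R p^{ρR/2} ≤ 2^{−R}. Otherwise every view within distance δR decodes to u.

By Hoeffding's inequality again, the ideal value of Γ(u) is at least (1−η)J₂, except with probability exp(−2η²N₂/d₁²). This is at most 2^{−R} for large B. Since ηJ₂ ≥ 5R, we have (1−η)J₂ − R ≥ log V + 4R. So u is accepted in every nearby view.

Now suppose A = ∅. By (1), the nearby views produce at most

$$\binom R{\lfloor\delta R\rfloor}|\Sigma_1|^{\delta R}\le2^R$$

candidate codewords. The set of candidates depends only on the body slots, so it is independent of the tail slots. For each fixed u, the ideal view has E 2^{Γ(u)} ≤ 2^R. Acceptance in a nearby view requires an ideal value Γ(u) ≥ log V + 3R, which has probability at most 2^{−2R}/V. A union bound over the candidates finishes the proof. ∎

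**Lemma 6.** Let 1 ≤ ℓ ≤ ℓ₀. Let A be a uniformly random ℓ-subset of 𝒞, and let the tail symbols be independent and uniform. Assume that A, the tail symbols and (Z,Z′) are independent. Call a view *nearby* if it is within distance δR of the ideal second view.

(a) Except with probability n^{−η/2}/k, Repair returns A on every nearby view and for every guess.

(b) Let W be the largest running time of Search on a nearby view. Then E W ≤ n^{η/2}.

(c) If ℓ = 1, then E max{W − 2^{R/2}, 0} = o(1).

*Proof.* We begin with three estimates.

First, R ≤ L/B, so for large B,

$$(4C_0)^R\le n^{\eta/8}.\tag{4}$$

Second, order A at random. Since |Σ₁|^R ≤ 4^N ≤ n⁴, each tuple has probability at most

$$2|\mathcal C|^{-\ell}\le 2n^{\eta/4}\,|\Sigma_1|^{-\ell R}.\tag{5}$$

Third, for 0 ≤ ℓ′ ≤ ℓ define

$$M_{\ell'}=|\Sigma_1|^{-\ell}\sum_{\sigma\in\Sigma_1^\ell,\ \sigma'\in\Sigma_1^{\ell'}}2^{-b_1|U\triangle U'|},$$

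where U and U′ are the sets of symbols occurring in σ and σ′. We claim that

$$M_\ell\le C_0,\qquad M_{\ell'}\le C_0\,2^{-b_1}\quad(\ell'<\ell).\tag{6}$$

Group the pairs (σ,σ′) by their pattern of equal coordinates. There are at most C₀ patterns. A pattern with |U∪U′| = x and |U△U′| = y contributes at most |Σ₁|^{x−ℓ}2^{−b₁y}, and it satisfies 2x ≤ ℓ+ℓ′+y. Recall that 2^{b₁} ≤ |Σ₁| ≤ 4^{b₁}.

- If ℓ′ = ℓ, then x−ℓ ≤ y/2, so the contribution is at most 1.
- If ℓ′ < ℓ and y ≥ 1, then x−ℓ ≤ (y−1)/2, so the contribution is at most 2^{−b₁}.
- If ℓ′ < ℓ and y = 0, then x ≤ ℓ−1, so the contribution is at most 1/|Σ₁| ≤ 2^{−b₁}.

This proves (6).

**Part (a).** The set A explains every nearby view. Before reaching A, Repair tries only sets of size at most ℓ. So an error requires a set A′ ≠ A of ℓ′ ≤ ℓ codewords that fits all but 2δR rounds of the ideal view.

Fix A and A′. Put t = 2 if ℓ′ = ℓ and t = 1 otherwise, so that |A△A′| ≥ t. A slot with X_e(A) ≠ X_e(A′) is fitted by A′ only if Z_e ∨ Z′_e = 1.

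In a given round, the tail symbols of A∪A′ are distinct except with probability (2ℓ₀)²/|Σ₂| = 4^{−b₂}. When they are distinct, A and A′ differ on at least tb₂ tail slots. Hence A′ fits round r with probability at most

$$p_r=2^{-b_1|U_r\triangle U'_r|}\cdot2^{1-tb_2},$$

where U_r and U′_r are the sets of r-th symbols of A and A′. These events are independent over r.

We have p_r ≥ 4^{−ℓ₀wB}. By (1) and a union bound over the excluded rounds, A′ fits all but 2δR rounds with probability at most 2^R ∏_r p_r.

Sum this bound over A and A′ using (5). Then enlarge the sum to all tuples of words in Σ₁^R, so that it factorizes over rounds. The error probability is at most

$$2n^{\eta/4}\,2^R\sum_{\ell'=0}^{\ell}\big(2^{1-tb_2}M_{\ell'}\big)^R
\le2(\ell_0+1)\,n^{\eta/4}(4C_0)^R\,4^{-N_2}\le\frac{n^{-\eta/2}}k .$$

The first inequality uses (6) and b₁ ≥ b₂. The second uses (2) and (4).

**Part (b).** Let F_r ≥ 1 count the tuples in Σ₁^ℓ that fit the body slots of round r in the ideal view. Put Φ = ∏_r F_r. Repeating a coordinate shows that F_r also bounds the corresponding count for 1 ≤ ℓ′ < ℓ.

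On a nearby view, Search stops at some ℓ′ ≤ ℓ. For each ℓ′ and D, at most 2δR rounds are excluded or altered. So it examines at most |Σ₁|^{2ℓ₀δR}Φ tuples. By (1),

$$W\le O(R)\,2^{R/200}\,\Phi\le2^{R/100}\,\Phi.\tag{7}$$

Given A, the F_r are independent. By (5) and (6),

$$\mathbb E\,\Phi\le 2n^{\eta/4}M_\ell^R\le 2n^{\eta/4}C_0^R.$$

Now (4) and (7) give the claim.

**Part (c).** Condition on the codeword. A wrong body symbol fits with probability at most 4^{−b₁}. By Lemma 4, E(F_r−1) ≤ 2^{−0.2b₁}.

Every integer F with 1 ≤ F ≤ |Σ₁| satisfies F^{1.1} ≤ 1 + 2|Σ₁|^{0.1}(F−1). Thus, for large B,

$$\mathbb E F_r^{1.1}\le1+2^{1-0.02b_1}\le2^{1/100}.$$

If W > 2^{R/2}, then Φ > 2^{R/4} by (7). Therefore

$$\mathbb E\max\{W-2^{R/2},0\}\le2^{R/100}\,2^{-R/40}\,\mathbb E\,\Phi^{1.1}\le2^{-R/200}.\qquad∎$$

## 5. From the ideal channel to the real design

Let 𝓕 denote the masks of the defectives, the function f, and the directory hashes. Call μ *crowded* if |A_μ| ≥ 2.

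**Lemma 7.** With probability 1−o(1), 𝓕 has the following properties.

1. Each cell contains at most h defectives.
2. In each bin, at most ℓ₀ defectives share their bucket with another defective. There are at most kn^{−3η/4} crowded masks in total.
3. Distinct keys have equal f-values in at most δ′R rounds.
4. In each cell, Stage 0 takes time O(hλ) and lists at most 3h buckets.

*Proof.* (1) The load of a cell is hypergeometric with mean at most h/(1+η). It exceeds h with probability e^{−Ω(h)} = o(1/k). There are at most k cells.

(2) Condition on the cells of the defectives, assuming (1), and reveal their labels one at a time. Each lands in an already occupied bucket with conditional probability at most hn^{−η}.

A given bin has ℓ₀/2 such landings with probability at most (Gh²n^{−η})^{ℓ₀/2} ≤ n^{−3+o(1)}. The number of defectives that share a bucket is at most twice the number of these landings. The expected total number of such landings is at most khn^{−η}, so Markov's inequality gives the second claim.

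(3) The failure probability is at most V²2^R q^{−δ′R}, which is o(1) for large q.

(4) Fix a cell with at most h defectives. Let ξ_t count the kept t-bit strings that are not prefixes of a defective's address, and put ξ₀ = 0. At most 2(ξ_t+h) such strings are considered at level t+1. Given the tests of the defectives, each is kept independently with probability at most 1/8. Thus

$$\mathbb E\big[4^{\xi_{t+1}}\mid\xi_1,\dots,\xi_t\big]\le(11/8)^{2(\xi_t+h)}\le2^{\xi_t+h}.$$

Induction gives

$$\mathbb E\big[2^{\xi_1+\dots+\xi_{\lambda-1}}\,4^{\xi_\lambda}\big]\le 2^{h\lambda}.$$

Induction with E 2^ξ ≤ (E 4^ξ)^{1/2} also gives E 4^{ξ_λ} ≤ 4^h. By Markov's inequality, Σ_t ξ_t ≤ 2hλ and ξ_λ ≤ 2h, except with probability 2·2^{−h} = o(1/k). ∎

From now on, condition on a value of 𝓕 with these properties. The sets A_μ are then independent uniform subsets of 𝒞, of known sizes at most ℓ₀.

**Lemma 8.** With probability 1−o(1), for any two distinct masks there are at most 2δ′R rounds in which their slots share a test.

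*Proof.* Outside at most δ′R rounds, the two masks have different entries. In each such round their slots share a test with probability O(1/T), independently over rounds. More than δ′R of these events occur with probability at most

$$2^R\,O(1/T)^{\delta'R}=n^{-\omega(1)}.$$

There are n^{O(1)} pairs of masks. ∎

The *true array* of a mask μ of class g is defined as follows.

- Y_e is the outcome of the test of slot e.
- Z_e indicates that this test contains a defective of class less than g.
- Z′_e indicates that it contains a defective of class at least g whose mask is not μ.

The true first and second views are (Y, Z) and (Y, Z∨Z′).

**Lemma 9.** Let 𝓜 be a set of at most s masks in one bin. Condition also on all item labels and tail symbols. The true arrays of the masks μ ∈ 𝓜 can be coupled with mutually independent ideal arrays for the sets A_μ. Except with probability n^{−ω(1)}, the true and ideal arrays differ in at most δR/2 rounds.

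The law of the ideal bits (Z,Z′) does not depend on the codewords or tail symbols belonging to masks in 𝓜.

*Proof.* Call a round *shared* if some μ ∈ 𝓜 has the same f-value as another mask of its bucket that lies in 𝓜 or contains a defective. By Lemma 7, at most s(s+ℓ₀)δ′R = δR/4 rounds are shared.

In a layer, call an entry a *ball* if it is used by a defective whose mask is outside 𝓜. The balls are independent uniform tests of that layer. At most w classes have balls there, and each has at most h.

In an unshared round, the O(1) slots of 𝓜 in this layer have entries distinct from one another and from the balls. With probability 1−O(1/T), these slots receive distinct tests. In that case Z_e and Z′_e are determined by the balls, and Y_e = X_e(A_μ) ∨ Z_e ∨ Z′_e.

Condition on these distinct tests. Replace each ball by a Poisson(1) number of independent copies. A ball hits one of these tests with probability O(1/T), so its replacement changes the joint law of the hit counts by O(1/T²) in total variation. The total change is O(wh/T²) = O(1/T).

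After the replacement, the counts for different pairs (class, test) are independent Poisson variables. Their means are at most h/T ≤ (ln 2)/w.

A slot of type i for a mask of class g lies in block g+i−1. Only the classes g+i−w, …, g+i−1 use this block. At most w−i of these are less than g, and at most i are at least g. Hence the Poisson law satisfies (3). It depends only on the number of balls of each class.

In shared rounds, sample the ideal bits independently from the same Poisson law. The unshared rounds use disjoint entries, so they can be coupled independently, each with failure probability O(1/T). More than δR/4 of them fail with probability at most 2^R O(1/T)^{δR/4} = n^{−ω(1)}. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

The tests were counted in Section 2.3. It remains to prove correctness and bound the time.

**Few masks are bad.** Call a listed, uncrowded mask μ *bad* if Guess fails to return A_μ on some view within distance δR/2 of its true first view. This definition does not involve the decoder's earlier decisions.

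Let p_μ be the bound in Lemma 5. A bin has at most Gh defectives and at most 3GhV ≤ n listed masks. Summing over its listed, uncrowded masks gives

$$\sum_\mu p_\mu\le5Gh\,2^{-R}\le2^{-R/2}.$$

By Lemmas 5 and 9, any s of these masks are all bad with probability at most ∏p_μ + n^{−ω(1)}. Since sR ≥ 4L, the bin has s bad masks with probability at most

$$2^{-sR/2}+n^s\,n^{-\omega(1)}\le2n^{-2}.$$

So with probability 1−o(1), every bin has at most s+ℓ₀ masks that are bad or crowded. Call these masks *exceptional*. We work on this event and on the event of Lemma 8.

**Stage 1 errs only on exceptional masks.** We use induction on the class. Suppose the claim holds below class g, and let μ be a listed mask of class g.

The view given to Guess differs from μ's true first view only in rounds where μ shares a test with an earlier exceptional mask of its bin. There are at most 2δ′R(s+ℓ₀) ≤ δR/2 such rounds. So Â_μ = A_μ unless μ is exceptional.

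**Stage 2 is correct.** By the same count, every view given to Repair is within distance δR/2 of the true second view.

If A_μ = ∅, then Y = Z∨Z′ in the true array. So ∅ explains the view given to Repair, and Repair returns it without searching.

For each of the at most k masks with A_μ ≠ ∅, apply Lemma 9 with 𝓜 = {μ}. These couplings can be placed on one probability space by sampling each ideal array conditionally on the design. With probability 1−o(1), all of them hold. Each view given to Repair is then within distance δR of the corresponding ideal second view.

Condition on the codewords and tail symbols outside μ. By the last assertion of Lemma 9, the hypotheses of Lemma 6 hold. Lemma 6(a) and a union bound show that Repair returns A_μ for all these masks, except with probability n^{−η/2} + o(1). Hence the output is K with probability 1−o(1).

**Time.** Stage 0 takes time O(kL). There are O(kV) listed masks, so everything except Search takes time O(kVL) = O(k^{1+γ}L).

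On the events above, A_μ explains the view given to Repair. So Search runs only when A_μ ≠ ∅ and Â_μ ≠ A_μ. Let W_μ be the variable W of Lemma 6 for μ's ideal array. The total search time is at most

$$\sum_{\mu\text{ crowded}}W_\mu+\sum_{|A_\mu|=1}\Big(2^{R/2}\,\mathbf 1[\mu\text{ is bad}]+\max\{W_\mu-2^{R/2},0\}\Big).$$

By Lemmas 5 and 9, a mask with |A_μ| = 1 is bad with probability at most 3·2^{−R}. By Lemmas 6 and 7, the expectation of the displayed sum, given 𝓕, is at most

$$kn^{-3\eta/4}\,n^{\eta/2}+3k\,2^{-R/2}+o(k)=o(k).$$

By Markov's inequality, the searches take time at most k with probability 1−o(1). So stopping the decoder at the time limit adds only o(1) to its error probability. ∎

### Proof of Corollary 2

Put a = 1/ln 2 − γ\*, so that 0.889 < a < 0.891. We have m_γ = m\* if γ = γ\* or if k^{1+γ} ≥ n/k^a. Choose γ so that

$$k^{1+\gamma}=\min\big\{k^{1+\gamma_*},\ \max\{k,\ n/k^{a}\}\big\}.$$

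Part 1 follows because

$$\min\{k^{1+\gamma_*},\ n/k^a\}\le n^{(1+\gamma_*)/(1+1/\ln2)}\le n^{0.636}.$$

If k ≥ n^{0.53}, this choice is γ = 0. If k = n^{o(1)}, then m₀ = (1+o(1))m\*. This proves part 2. Part 3 is Theorem 1 with γ = 0. ∎

### Proof of Theorem 3

If κ < ηL, use Theorem 1 with γ = 0. No table is needed, and m₀ ≤ m\* + ηkL ≤ (1+2η)m\*.

Otherwise n ≤ k^{1/η}. Use the design with γ = γ\*. We process all V masks of a bucket at once, which is possible because they share the bucket's O(qR) = O(L) entries.

In Stage 1, the guesses for a bucket are determined by the bucket's name and two bits per entry. These bits are the outcome of the entry's test and whether that test contains a guess from an earlier class.

In Stage 2, the outputs for a bucket are determined by its name, its own list of guesses, and two bits per entry. These bits are the outcome and whether the test contains a guess from another bucket.

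On the success event in the proof of Theorem 1, a nonempty guess comes only from a mask that is bad or contains a defective. So a bucket has at most s+ℓ₀ guesses and at most ℓ₀ outputs. Let the decoder declare failure if either bound is exceeded.

Each stage is now a function from O(L) bits to O(1) labels, and this function depends only on the design. Each value is computable in time n^{O(1)}, even if Search runs to the end. So both functions can be tabulated in time n^{O_ε(1)} = k^{O_ε(1)}.

For each of the O(k) listed buckets, forming the two inputs, reading the tables and updating the test counts takes time O(L). Stage 0 is unchanged. The total time is O(k log n), and on the success event the output is K. ∎

## References

[1] S. Bondorf, B. Chen, J. Scarlett, H. Yu, Y. Zhao. Sublinear-time non-adaptive group testing with O(k log n) tests via bit-mixing coding. arXiv:1904.10102.

[2] E. Price, J. Scarlett. A fast binary splitting approach to non-adaptive group testing. RANDOM 2020. arXiv:2006.10268.

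[3] M. Cheraghchi, V. Nakos. Combinatorial group testing and sparse recovery schemes with near-optimal decoding time. FOCS 2020. arXiv:2006.08420.

[4] H.-P. Wang, R. Gabrys, V. Guruswami. Quickly-decodable group testing with fewer tests: Price–Scarlett and Cheraghchi–Nakos's nonadaptive splitting with explicit scalars. arXiv:2405.16370.

[5] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, P. Loick. Optimal group testing. COLT 2020. arXiv:1911.02287.

[6] W. H. Bay, E. Price, J. Scarlett. Optimal non-adaptive probabilistic group testing in general sparsity regimes. Information and Inference, 2022. arXiv:2006.01325.

[7] O. Johnson, M. Aldridge, J. Scarlett. Performance of group testing algorithms with near-constant tests per item. IEEE Trans. Inform. Theory, 2019. arXiv:1612.07122.

[8] M. Sipser, D. Spielman. Expander codes. IEEE Trans. Inform. Theory 42 (1996), 1710–1722.

[9] G. D. Forney. *Concatenated Codes*. MIT Press, 1966.
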